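\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}

\title{Decomposing Graphs by Clique Separators in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give the first truly subquadratic algorithm for decomposing a sparse graph by
clique separators. It lists all \emph{atoms} and all clique minimal separators of a
connected $m$-edge graph in $O(m^{(\omega+3)/4+\eps}) \le O(m^{1.343})$ time, where
$\omega$ is the matrix multiplication exponent. A second, combinatorial algorithm
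takes $O(wm)$ time on graphs of clique number $w$, which is linear for every fixed
$w$. Both algorithms are deterministic. For general sparse graphs, the best previous
bound was the $O(nm)$ bound of Tarjan (1985).

We replace the minimal triangulation in Tarjan's algorithm by a lexicographic search
that breaks ties using connectivity information. The search yields candidate
separators of total size at most $m$, and we show how to test them quickly for being
cliques. The same test lists all simplicial vertices in $O(m^{1.343})$ time,
improving the $O(m^{1.41})$ bound of Kloks, Kratsch, and M\"uller (2000). We also
prove that the two problems have the same exponent in terms of $m$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a connected undirected graph with $n$ vertices and $m\ge1$ edges. A
\emph{clique separator} is a clique whose removal disconnects $G$. An \emph{atom} is
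a maximal vertex set that induces a connected subgraph with no clique separator. The
atoms are glued along cliques in the shape of a tree, called an \emph{atom tree}, and
the gluing sets are the \emph{clique minimal separators} of $G$. We study two
problems:
\begin{enumerate}
\item Compute an atom tree of $G$. In particular, decide whether $G$ has a clique
separator.
\item List the \emph{simplicial} vertices of $G$, i.e., the vertices whose
neighborhoods are cliques.
\end{enumerate}
The first problem is a standard preprocessing step, since coloring, maximum clique,
minimum fill-in, and treewidth can all be solved atom by atom; see \cite{Tar85,BPS10}.
Throughout, $w$ is the size of a largest clique of $G$, and $\omega<2.371177$
\cite{DEK26} is the matrix multiplication exponent.\footnote{The preprint
\cite{Ope26} announces $\omega\le 9/4$ in characteristic zero. With that value, our
exponent $1.343$ becomes $21/16+\eps$.}

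\paragraph{History.}
Whitesides \cite{Whi81} showed how to find one clique separator in $O(nm)$ time.
Tarjan \cite{Tar85} obtained a complete decomposition within the same bound. Leimer
\cite{Lei93} refined his algorithm to return exactly the atoms, and Berry,
Pogorelcnik, and Simonet \cite{BPS14} arranged them in an atom tree. These
decomposition algorithms rely on a \emph{minimal triangulation}, an inclusion-minimal
chordal supergraph of $G$. The algorithm of Rose, Tarjan, and Lueker \cite{RTL76}
computes one in $O(nm)$ time.

Dense graphs are now well understood. Kratsch and Spinrad \cite{KS06b} lowered the
running time to $O(n^{2.69})$. Coudert and Ducoffe \cite{CD18} reached matrix
multiplication time, up to a logarithmic factor, using the triangulation algorithm of
\cite{HTV05}. Building on \cite{KS06a}, they also showed that decomposition is at
least as hard as triangle detection. Recent results on related problems in dense
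graphs appear in \cite{NTV26}. None of these bounds improves on $O(nm)$ when the graph
is sparse.

For sparse graphs, Coudert and Ducoffe proved that $O(w^2n)$ further time suffices
once a minimal triangulation has been computed. They deduced linear or nearly linear
bounds for planar graphs, graphs of bounded treewidth, and graphs of bounded degree,
where triangulation is cheap (see, e.g., \cite{Dah02}). Their result does not cover
all graphs of bounded clique number. The case $w=2$ follows from triconnected
components \cite{HT73}, but we know of no published linear bound already for $w=3$.
General linear-time decompositions along small separators \cite{Kor25} have a cost
that is exponential in the separator size. In 2026, Heng, Sun, and Guo \cite{HSG26}
described a decomposition algorithm that avoids triangulation, with a stated running
time that is again $O(nm)$.

For the second problem, Kloks, Kratsch, and M\"uller \cite{KKM00} obtained the exponent
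$2\omega/(\omega+1)<1.41$ in terms of $m$. This is also the exponent of the triangle
detection algorithm of Alon, Yuster, and Zwick \cite{AYZ97}. Simplicial vertices give
the simplest clique separators, those that cut off one vertex. Can all clique minimal
separators be found just as fast?

\paragraph{Our Contribution.}
We show that they can, and we lower the exponent for both problems.

\begin{theorem}\label{thm:fast}
For every fixed $\eps>0$, there is a deterministic algorithm that computes an atom
tree, all clique minimal separators, and all simplicial vertices of a connected
$m$-edge graph in $O(m^{(\omega+3)/4+\eps})$ time. In particular, $O(m^{1.343})$ time
suffices.
\end{theorem}

\begin{theorem}\label{thm:linear}
There is a deterministic algorithm, using no matrix multiplication, that computes the
same output in $O(wm)$ time on a connected $m$-edge graph of clique number $w$. The
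algorithm does not need to know $w$.
\end{theorem}

\begin{theorem}\label{thm:equiv}
Let $c>1$. An atom tree of every connected graph can be computed in $O(m^c)$ time if
and only if the simplicial vertices of every connected graph can be listed in $O(m^c)$
time.
\end{theorem}

Disconnected graphs are handled one component at a time, with $O(n)$ extra work.
Theorem~\ref{thm:fast} improves polynomially on $O(nm)$ at every density, and on
$O(n^{2.372})$ when $m\le n^{1.76}$. If $\omega=2$, its exponent is $5/4$, while that
of \cite{KKM00,AYZ97} is $4/3$. Replacing $w$ by $w^{1-\eps}$ in
Theorem~\ref{thm:linear} would give a truly subcubic combinatorial algorithm for
triangle detection (Remark~\ref{rem:hard}).

\paragraph{Technical Highlights.}
Tarjan's algorithm needs a triangulation in which no added edge crosses a clique
separator. Minimality guarantees this, but it is a much stronger requirement. We show
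that lexicographic breadth-first search \cite{RTL76} achieves the weaker property if
its ties are broken correctly, and that a single path certifies each correct choice.
These paths resemble the ones explored by the triangulation algorithms LEX~M
\cite{RTL76} and MCS-M \cite{BBHP04}. Those algorithms search the whole graph at each
step to update all labels. We need at most one path per step, and a connectivity data
structure lets us use it without traversing it.

\paragraph{Organization.}
Section~\ref{sec:overview} sketches the approach, and Section~\ref{sec:prelim} collects
definitions and known tools. Section~\ref{sec:tarjan} recasts Tarjan's algorithm as
two subproblems: finding a suitable vertex order and verifying candidate separators.
Sections~\ref{sec:safe} and~\ref{sec:blocks} solve the first, and
Section~\ref{sec:verify} solves the second. Section~\ref{sec:all} proves the three
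theorems, and Section~\ref{sec:conclusion} lists open problems.

\section{Technical Overview}\label{sec:overview}
Suppose we visit the vertices of $G$ one at a time. Just before $v$ is visited, it lies
in a component $D(v)$ of the unvisited subgraph. The neighborhood $S(v)$ of this
component separates it from the rest of $G$. For a good visiting order, every clique
minimal separator occurs among the $n$ sets $S(v)$.

\subsection{The Bottleneck}
Tarjan's algorithm spends $O(nm)$ time in two places. It computes a minimal
triangulation to obtain the order. It then writes down and tests the sets $S(v)$, whose
total size can be $\Omega(n^2)$ even when $m=O(n)$. We have to avoid both costs.

\subsection{Breaking Ties via Escape Paths}
The \emph{label} of an unvisited vertex is its set of visited neighbors. Lexicographic
search always visits a vertex whose label is maximal under inclusion. This nearly
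prevents it from passing through a clique separator $K$ before finishing $K$. Indeed,
the first vertex beyond $K$ has its label inside $K$, while an unvisited vertex of $K$
is adjacent to the whole visited part of $K$. The search can go wrong only when these
two labels are equal.

For example, take two long cycles that share an edge $uv$. Let $r,c\ne v$ be the
neighbors of $u$ on the first and second cycle. The search may visit $r$, then $u$,
then the other neighbor $r'$ of $r$. Now $v$ and $c$ both have label $\{u\}$, and $v$
is the correct choice. The two can be told apart as follows. From $v$ we can walk
around the first cycle to $r'$ without meeting another tied vertex, but every such walk
from $c$ is blocked by $v$. We call the walk from $v$ an \emph{escape path}.

We find vertices with escape paths in two ways. A dynamic spanning forest of the
unvisited subgraph gives an order in $O(m\log^2 n)$ time. Alternatively, we treat each
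set of tied vertices as one block and order it later by recursion. The recursion has
depth at most $w$, and each level takes linear time.

\subsection{Verification via Small Neighborhoods}
If $S(v)$ is a clique, then its last visited vertex is adjacent to all its other
vertices. We call sets with this weaker property \emph{candidates}. They have total
size at most $m$ and can be listed in linear time.

Small candidates are verified pair by pair. A candidate consisting of vertices of
degree at least $\sqrt m$ lives in a universe of $O(\sqrt m)$ vertices. For candidates
with many vertices of lower degree, we use the fact that a clique lies in the closed
neighborhood of each of its members. A hitting set groups these candidates into a few
small neighborhoods. In each small universe, one matrix product verifies many
candidates at once.

\section{Preliminaries}\label{sec:prelim}
We work on a word RAM with $O(\log n)$-bit words. The input $G=(V,E)$ is simple and
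connected, so $n\le m+1$. For $A\subseteq V$, let $N(A)$ be the set of vertices outside
$A$ with a neighbor in $A$. Let $N[v]=N(v)\cup\{v\}$ and $G\sm A=G[V\sm A]$. We
identify components with their vertex sets, and the empty set counts as a clique. The
notation $\tO$ hides logarithmic factors.

A \emph{tree decomposition} is a tree whose nodes carry vertex sets, called
\emph{bags}. Every edge of $G$ lies in a bag, and the bags containing any one vertex
form a nonempty subtree. The \emph{adhesion} $S$ of a tree edge is the intersection of
its two bags. If $V_1,V_2$ are the unions of the bags on the two \emph{sides} of this
edge, then $V_1\cap V_2=S$, and no edge joins $V_1\sm S$ to $V_2\sm S$.

\begin{definition}[Atoms]
A nonempty set $A\subseteq V$ is \emph{prime} if $G[A\sm K]$ has at most one component
for every clique $K$. An \emph{atom} is a maximal prime set. An \emph{atom tree} is a
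tree decomposition whose bags are the atoms, each appearing once, and whose adhesions
are cliques. A clique $K$ is a \emph{clique minimal separator} if $G\sm K$ has at least
two components $C$ with $N(C)=K$.
\end{definition}

\paragraph{Label Refinement.}
When $W$ is the set of visited vertices, the \emph{label} of $x\notin W$ is
$\ell(x)=N(x)\cap W$. Following \cite{RTL76,HMPV00}, we keep the unvisited vertices in
an ordered partition, initially with one class. To visit a vertex $c$ of the first
class, we remove $c$ and replace each class $Y$ by $Y\cap N(c)$ followed by
$Y\sm N(c)$, dropping empty classes. The classes are stored as consecutive intervals of
an array. A visit takes $O(1+\deg c)$ time and swaps, since we only move each neighbor
of $c$ to the front of its class. The procedure also applies to disconnected graphs.

\begin{fact}\label{fact:first}
All vertices of the first class have the same label $L$, and no other unvisited vertex
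is adjacent to every vertex of $L$.
\end{fact}
\begin{proof}
Each visit preserves two properties: the classes are the sets of vertices with equal
labels, and $\ell(x)\supsetneq\ell(y)$ implies that the class of $x$ precedes the class
of $y$.
\end{proof}

\paragraph{Data Structures.}
We use the following deterministic tools.

\begin{theorem}[\cite{HLT01}]\label{thm:hlt}
A spanning forest of an initially edgeless $n$-vertex graph can be maintained under
edge insertions and deletions in $O(\log^2n)$ amortized time. Each update changes at
most two forest edges. The name and size of the tree containing a vertex can be found
in $O(\log n)$ time.
\end{theorem}

\begin{theorem}[\cite{ST85}]\label{thm:st}
A forest with integer keys on its $n$ vertices can be maintained under links, cuts, and
key changes in $O(\log n)$ amortized time. Within the same bound, given $u,x,t$, one can
find the first vertex with key at most $t$ on the path from $u$ to $x$.
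\end{theorem}
The last operation exposes the path and descends its splay tree using subtree minima.

\begin{fact}[Offline Merging \cite{FW94,GT85}]\label{fact:offline}
Suppose the edges of a multigraph $F$ are inserted in an order known in advance. We can
maintain the components, and answer $q$ interleaved queries for the component of a
vertex, in $O(|V(F)|+|E(F)|+q)$ time.
\end{fact}
\begin{proof}
Weight each edge by its insertion rank. The insertions that merge components are the
edges of the minimum spanning forest, which \cite{FW94} finds in linear time.
Union-find takes linear time when all unions follow a forest given in advance
\cite{GT85}.
\end{proof}

\section{Tarjan's Framework}\label{sec:tarjan}
Fix an order in which the vertices are visited.\footnote{Its reverse is what the
triangulation literature calls an elimination ordering.} Let $D(v)$ be the component
containing $v$ in the subgraph induced by $v$ and all later vertices. Put
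\[
S(v)=N(D(v)),\qquad B(v)=S(v)\cup\{v\}.
\]
All vertices of $S(v)$ come before $v$. Each component of $G[D(v)\sm\{v\}]$ equals
$D(u)$ for its first vertex $u$, and we make $u$ a child of $v$, writing $p(u)=v$. This
defines the \emph{elimination tree} $T$ (see \cite{Liu90}). The following properties
follow directly from the definition.
\begin{enumerate}
\item The subtree rooted at $v$ has vertex set $D(v)$. In particular, the earlier end
of any edge of $G$ is an ancestor of the later end.
\item For each non-root $v$, we have $p(v)\in S(v)\subseteq B(p(v))$.
\item A vertex $s$ lies in $B(v)$ exactly when $v=s$ or $v$ is on the tree path from
$s$ to a later neighbor of $s$. Thus the bags $B(v)$ form a tree decomposition, and the
edge between $v$ and $p(v)$ has adhesion $S(v)$.
\end{enumerate}

\begin{definition}[Tame Order]
An order is \emph{tame} if, for every clique $K$ and every vertex $v$, the bag $B(v)$
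meets at most one component of $G\sm K$.
\end{definition}

\begin{definition}[Candidate]
For a non-root $v$, the set $S(v)$ is a \emph{candidate} if $S(v)\subseteq N[p(v)]$.
\end{definition}

Since $p(v)\in S(v)$, every adhesion that is a clique is a candidate. Tarjan
\cite{Tar85} showed that minimal triangulations give tame orders. The next lemma says
that the rest of the method of \cite{Tar85,Lei93,BPS14} needs only tameness. We prove
it in Appendix~\ref{app:atoms}.

\begin{lemma}\label{lem:atoms}
Suppose we are given the elimination tree of a tame order, together with $S(v)$ for
exactly those non-root $v$ for which it is a clique. Then an atom tree, with explicit
bags and adhesions, can be computed in time linear in this input. Its adhesions are
exactly the clique minimal separators of $G$, possibly with repetitions.
\end{lemma}

We now show that the other sets $S(v)$ can mostly be ignored.

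\begin{lemma}\label{lem:candidates}
For every order, the sum of $|S(v)|$ over all $v$ for which $S(v)$ is a candidate is at
most $m$. The elimination tree and all candidates can be computed in $O(m)$ time.
\end{lemma}
\begin{proof}
To build $T$, insert the vertices from last to first, using Fact~\ref{fact:offline}.
The children of $v$ are the first vertices of the components that $v$ joins.

For a non-root $v$, let $A(v)=S(v)\cap N[p(v)]$. Consider an edge $su$ with $s$ earlier
than $u$. Let $q$ be the nearest proper ancestor of $u$ in $N[s]$. It is $s$ or a
descendant of $s$. Let $f(s,u)$ be the child of $q$ whose subtree contains $u$. We claim
that
\[
s\in A(v)\iff v=f(s,u)\text{ for some later neighbor }u\text{ of }s.
\]
If $v=f(s,u)$, then $u\in D(v)$, $s\notin D(v)$, and $p(v)\in N[s]$, so $s\in A(v)$.
Conversely, let $s\in A(v)$, and let $u$ be the earliest neighbor of $s$ in $D(v)$. No
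proper ancestor of $u$ inside $D(v)$ lies in $N[s]$, but $p(v)$ does. Hence
$f(s,u)=v$. The claim gives $\sum_v|A(v)|\le m$, which proves the size bound.

All values of $f$ can be found in one depth-first traversal of $T$. Keep the current
root path in an array indexed by depth. For each $s$ on this path, keep a stack holding
$s$ and its later neighbors on the path. On entering $u$, we read $q$ from the top of
the stack of each earlier neighbor $s$, read $f(s,u)$ from the array, and push $u$. We
undo the pushes on leaving $u$. After removing duplicates, we have all sets $A(v)$ in
$O(m)$ time.

The set $S(v)$ is a candidate exactly when $|S(v)|=|A(v)|$, and then $S(v)=A(v)$. We
compute the sizes $|S(v)|$ by the counting method of Gilbert, Ng, and Peyton
\cite{GNP94}. For each $s$ with $t\ge1$ later neighbors, list them as $u_1,\dots,u_t$
in preorder. Place $+1$ at each $u_i$, place $-1$ at the lowest common ancestor of each
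pair $u_i,u_{i+1}$, and place $-1$ at $s$. If $s\in D(v)$, these numbers sum to zero
over $D(v)$. Otherwise, the $u_i$ in $D(v)$ have consecutive indices, and the sum is
one if there are any and zero if there are none. Thus the total placed in $D(v)$, over
all $s$, is $|S(v)|$. Bucket sorting, lowest common ancestors \cite{HT84}, and subtree
sums take $O(m)$ time.
\end{proof}

\section{Finding a Tame Order in Near-Linear Time}\label{sec:safe}
This section proves the following lemma. We first give a condition on single steps that
implies tameness, and then show how to satisfy it.

\begin{lemma}\label{lem:order-fast}
A tame order can be computed deterministically in $O(m\log^2n)$ time.
\end{lemma}

\subsection{Safe Vertices}
\begin{definition}[Escape Path, Safe Vertex]\label{def:safe}
Let $W$ be the visited set, let $c\notin W$, and let $D$ be the component of $G\sm W$
containing $c$. An unvisited vertex $x$ is \emph{tied} with $c$ if $\ell(x)=\ell(c)$.
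An \emph{escape path} for $c$ is a path from $c$ to $W\sm\ell(c)$ whose interior
vertices are unvisited and not tied with $c$. We call $c$ \emph{safe} if
\begin{enumerate}
\item[(i)] no unvisited vertex has a label that strictly contains $\ell(c)$, and
\item[(ii)] $N(D)=\ell(c)$, or $c$ has an escape path.
\end{enumerate}
\end{definition}

Safety depends on the set $W$ but not on the order in which $W$ was visited.

\begin{lemma}\label{lem:safe}
If every vertex is safe when it is visited, then the order is tame.
\end{lemma}
\begin{proof}
Suppose not. Fix a clique $K$ that violates tameness, and let $c$ be the first vertex
whose bag meets two components of $G\sm K$. This vertex is not the root. Since
$S(c)\subseteq B(p(c))$, the set $S(c)$ meets exactly one component $C_1$ of $G\sm K$,
and $c$ lies in another component $C_2$. Let $W$ and all labels refer to the moment
before $c$ is visited.

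We have $\ell(c)\subseteq S(c)\subseteq K\cup C_1$, and $c$ has no neighbor in $C_1$.
Hence $\ell(c)\subseteq K\cap W$. Each unvisited $k\in K$ satisfies
$\ell(k)\supseteq K\cap W$, because $K$ is a clique. Condition (i) therefore gives
\begin{equation}\label{eq:tie}
\ell(k)=K\cap W=\ell(c)\qquad\text{for every }k\in K\sm W.
\end{equation}
There is a path from $c$ to $S(c)\cap C_1$ with interior in $D(c)$. Its interior must
meet $K$. So $K\sm W$ is nonempty, and \eqref{eq:tie} shows that $\ell(c)=K\cap W$.

It follows that $S(c)\sm\ell(c)$ is a nonempty subset of $C_1$. By (ii), $c$ has an
escape path. This path ends in $S(c)\sm\ell(c)$, so it runs from $C_2$ to $C_1$ and has
an interior vertex $k\in K$. The vertex $k$ is unvisited, so by \eqref{eq:tie} it is
tied with $c$. This contradicts the definition of an escape path.
\end{proof}

\subsection{Algorithm and Runtime}
\paragraph{Outline.}
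Algorithm~\ref{alg:forest} takes any vertex $x$ of the first class. If the component of
$x$ has a neighbor outside $\ell(x)$, the algorithm follows a spanning tree from that
neighbor toward $x$. It visits the first tied vertex on the way.

\begin{algorithm}[ht]
\caption{Ordering with a dynamic spanning forest}\label{alg:forest}
\begin{algorithmic}[1]
\While{some vertex is unvisited}
\State $X\gets$ the first class; $x\gets$ any vertex of $X$
\State $D\gets$ the component of $G\sm W$ containing $x$
\If{there is an edge $su$ with $s\in W\sm\ell(x)$ and $u\in D$}\label{line:edge}
\State $c\gets$ the first vertex of $X$ on the forest path from $u$ to
$x$\label{line:path}
\Else
\State $c\gets x$
\EndIf
\State visit $c$; update the classes and the spanning forest of $G\sm W$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:forest-time}
Algorithm~\ref{alg:forest} can be implemented in $O(m\log^2n)$ time.
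\end{lemma}
\begin{proof}
Maintain the forest by Theorem~\ref{thm:hlt}, inserting and deleting each edge once.
Keep a copy of it in the structure of Theorem~\ref{thm:st}, where the key of a vertex
is its position in the refinement array. There are $O(m)$ links, cuts, and key changes.
The first class consists of the unvisited vertices whose keys are at most a known
threshold. So line~\ref{line:path} is a single query.

For line~\ref{line:edge}, each unvisited vertex points to a record for its component
$D$. The record holds a balanced search tree of the pairs $(s,u)$ with $su\in E$,
$s\in W$, and $u\in D$, in lexicographic order. We step through the distinct values of
$s$ by successor queries and test each for adjacency to $x$ by binary search. We stop
after at most $|\ell(x)|+1$ values. Since $|\ell(x)|=|\ell(c)|\le\deg c$, the total
cost is $O(m\log n)$.

When $c$ is visited, we delete the pairs $(s,c)$ and insert a pair $(c,u)$ for each
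unvisited neighbor $u$. Every component of $G[D\sm\{c\}]$ contains such a neighbor, so
$O(\deg c)$ forest queries identify these components and their sizes. A component with
the most vertices keeps the old record. We traverse each other component, give it a new
record, and move its pairs there. This costs $O(\deg(v)\log n)$ for each traversed
vertex $v$. The component of $v$ at least halves whenever $v$ is traversed, so the
total cost is $O(m\log^2n)$.
\end{proof}

\subsection{Correctness}
\begin{proof}[Proof of Lemma~\ref{lem:order-fast}]
By Lemmas~\ref{lem:safe} and~\ref{lem:forest-time}, it suffices to show that each
chosen vertex $c$ is safe. Since $c\in X$, Fact~\ref{fact:first} gives (i) and shows
that the vertices tied with $c$ are those of $X$. If line~\ref{line:edge} finds no
edge, then $N(D)=\ell(c)$. Otherwise, follow the forest path from $c$ back to $u$ and
take the edge $us$. By the choice of $c$, this path meets $X$ only in $c$, so it is an
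escape path.
\end{proof}

\section{Finding a Tame Order for Small Clique Number}\label{sec:blocks}
We next trade the logarithmic factors for a factor of $w$.

\begin{lemma}\label{lem:order-linear}
A tame order can be computed deterministically in $O(wm)$ time.
\end{lemma}

We first compute a coarse order and then refine its blocks, a strategy that Dahlhaus
\cite{Dah02} used to triangulate graphs of bounded degree. Our subproblems have the
following form.

\begin{definition}[Task]
A \emph{task} is a pair $(W,X)$ of disjoint vertex sets, with $X\ne\varnothing$, such
that
\begin{enumerate}
\item all vertices of $X$ have the same neighborhood $L$ in $W$, and
\item no vertex of $R=V\sm(W\cup X)$ is adjacent to every vertex of $L$.
\end{enumerate}
A \emph{bridge} of the task is a component of $G[R]$ with a neighbor in $X$. It is
\emph{anchored} if it also has a neighbor in $W\sm L$.
\end{definition}

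The initial task is $(\varnothing,V)$. Our goal in a task is to order $X$ so that its
vertices are all safe when they are visited directly after $W$.

We store a task as a multigraph $H$, which consists of $G[X]$ and one node for each
bridge $Q$. Each edge of $G$ between $x\in X$ and $Q$ becomes an edge of $H$ between
$x$ and this node. One bit per bridge records whether it is anchored. The sets $W$,
$L$, and $R$ are not stored. The size $|H|=|V(H)|+|E(H)|$ is
$O(\sum_{x\in X}\deg x)$.

\subsection{Splitting a Task into Blocks}
\paragraph{Algorithm Outline.}
Algorithm~\ref{alg:split} runs label refinement on $G[X]$ and places the vertices of
$X$ into blocks $Y_1,\dots,Y_t$. The \emph{inner label} of a vertex is its set of
placed neighbors in $X$. If the first class has a nonempty inner label, we place the
entire class and postpone the choice of its internal order. Otherwise, we use the
bridges to choose a single safe vertex, called a \emph{seed}.

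\begin{algorithm}[ht]
\caption{Splitting a task}\label{alg:split}
\begin{algorithmic}[1]
\State start label refinement on $G[X]$; declare every anchored bridge \emph{open}
\While{some vertex of $X$ is unplaced}
\If{the first class has a nonempty inner label}
\State $Y\gets$ the first class \Comment{a \emph{tie block}}
\ElsIf{some unplaced $c\in X$ is adjacent to an open bridge}
\State $Y\gets\{c\}$ \Comment{a seed}
\Else
\State $Y\gets\{c\}$ for any unplaced $c\in X$ \Comment{a seed}
\EndIf
\State output $Y$ as the next block, and visit its vertices in the refinement
\State declare every bridge adjacent to $Y$ open
\EndWhile
\end{algorithmic}
\end{algorithm}

The vertices of a tie block stay at the front of the array until all are visited. When
the first class has an empty inner label, it contains all unplaced vertices by
Fact~\ref{fact:first}. Thus every visit can be made from the first class. To find
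seeds, we append the neighbors of a bridge to a queue when the bridge is first opened,
and we discard placed vertices at the head of the queue. The algorithm takes $O(|H|)$
time.

Let $P_j=Y_1\cup\dots\cup Y_{j-1}$, and let $I_j$ be the common neighborhood in $P_j$
of the vertices of $Y_j$. The block $Y_j$ is a tie block exactly when
$I_j\ne\varnothing$.

\begin{lemma}\label{lem:split}
If $Y_j$ is a tie block, then $(W\cup P_j,Y_j)$ is a task. If $Y_j=\{c\}$ for a seed
$c$, then $c$ is safe for the visited set $W\cup P_j$.
\end{lemma}
\begin{proof}
Every vertex of $Y_j$ has neighborhood $L\cup I_j$ in $W\cup P_j$. No vertex of $R$ is
adjacent to all of $L$. If $Y_j$ is a tie block, then by Fact~\ref{fact:first}, no
vertex of a later block is adjacent to all of $I_j$. This proves the first statement.

When a seed $c$ is chosen, every vertex of $X\sm P_j$ has label $L$, and no label in
$R$ contains $L$. So (i) holds, and no vertex of $R$ is tied with $c$. At this moment,
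a bridge is open exactly when it has a neighbor in $(W\cup P_j)\sm L$. If $c$ is
adjacent to an open bridge, it has an escape path through that bridge. Otherwise, no
vertex of $X\sm P_j$ is adjacent to an open bridge. The unvisited component $D$
containing $c$ is then a union of vertices of $X\sm P_j$ and bridges that are not open.
Hence $N(D)=L$, and (ii) holds in both cases.
\end{proof}

\subsection{Constructing the Child Tasks}
We call the tasks from Lemma~\ref{lem:split} the \emph{children} of $(W,X)$. One part
of the graph may belong to bridges of many children, so we cannot explore it separately
for each of them.

\begin{lemma}\label{lem:children}
Given $H$ and the blocks, the representations of all children can be computed in
$O(|H|)$ time.
\end{lemma}
\begin{proof}
Let $H_j=H\sm(Y_1\cup\dots\cup Y_j)$. The bridges of the child for $Y_j$ correspond to
the components of $H_j$ that are adjacent to $Y_j$. No vertex of $X$ has a neighbor in
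$W\sm L$. Therefore, such a component is anchored for the child if and only if it
contains an anchored bridge of the parent or has a neighbor in $P_j\sm I_j$.

We process $j=t,t-1,\dots,1$ and maintain the components of $H_j$ by
Fact~\ref{fact:offline}. Each component $Q$ has a bit recording whether it contains an
anchored bridge of the parent. It also has a linked list $\lambda(Q)$ of vertices of
$X$, with repetitions allowed. At the start of step $j$, we maintain that
\begin{enumerate}
\item[(a)] every entry of $\lambda(Q)$ is adjacent in $H$ to a node of $Q$, and
\item[(b)] every neighbor of $Q$ in $Y_1\cup\dots\cup Y_j$ occurs in $\lambda(Q)$.
\end{enumerate}
For $j=t$, the components are the bridge nodes, and we use their adjacency lists.

In step $j$, we mark $I_j$ and scan the edges at $Y_j$ to find the adjacent components
of $H_j$. For each such component $Q$, we delete the head of $\lambda(Q)$ until the
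list is empty or its head lies in $P_j\sm I_j$. By (a) and (b), the list remains
nonempty exactly when $Q$ has a neighbor in $P_j\sm I_j$. If $Y_j$ is a tie block, we
can now write down the multigraph of its child and all the anchoring bits.

To finish the step, we make each $y\in Y_j$ a component whose bit is zero and whose
list is a copy of $I_j$. We insert the edges inside $Y_j$ and the edges from $Y_j$ to
$H_j$. When components merge, we concatenate their lists and take the disjunction of
their bits. Property (a) is preserved. For (b), any entry of $P_j$ deleted in this step
belongs to $I_j$. The component that lost it has just merged with a vertex of $Y_j$, so
the entry is present again.

The list created for $y$ has length at most $\deg_H y$. Hence $O(|H|)$ entries are ever
created, and each is deleted at most once. All other work takes constant amortized time
per vertex and edge of $H$.
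\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order-linear}]
Split the initial task, and recursively replace each tie block by the order computed
for its child. The first block of a task is always a seed, so the recursion terminates,
and each vertex becomes a seed exactly once. If $c$ is the seed forming block $Y_j$ of
$(W,X)$, then the vertices before $c$ in the final order are those of $W\cup P_j$. By
Lemmas~\ref{lem:split} and~\ref{lem:safe}, the order is tame.

Consider a chain of tasks with sets $X_1\supsetneq\dots\supsetneq X_h$, each a child of
the previous one. For $i<h$, choose $x_i\in X_i\sm X_{i+1}$ from the inner label of the
block $X_{i+1}$, and choose any $x_h\in X_h$. Each $x_i$ with $i<h$ is adjacent to all
of $X_{i+1}$. So $x_1,\dots,x_h$ form a clique, and $h\le w$.

The sets $X$ at one depth are disjoint, so their tasks have total size $O(m)$. We
process them together, applying Fact~\ref{fact:offline} to the disjoint union of their
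multigraphs. Each depth takes $O(m)$ time, for a total of $O(wm)$.
\end{proof}

\section{Verifying Candidates}\label{sec:verify}
We are now given a family of nonempty subsets of $V$, of total size $M$, and must
decide which of them are cliques. We give one algorithm for each of our two time
bounds.

\subsection{Small Clique Number}
\begin{lemma}\label{lem:test-linear}
The cliques in the family can be identified in $O(m+wM)$ time.
\end{lemma}
\begin{proof}
Number the vertices and bucket sort every set. Process the vertices $x$ in increasing
order, marking $N(x)$ each time. For every set containing $x$ that has not been
rejected, check that all its members before $x$ are marked, and reject it otherwise.
These members have passed all earlier checks, so they form a clique, and there are at
most $w$ of them. The sets that are never rejected are exactly the cliques.
\end{proof}

\subsection{Arbitrary Clique Number}
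\begin{lemma}\label{lem:test-fast}
For every fixed $\eps>0$, the cliques in the family can be identified deterministically
in $O((m+M)^{(\omega+3)/4+\eps})$ time.
\end{lemma}

\paragraph{Algorithm Outline.}
Like \cite{AYZ97,KKM00}, we classify vertices by degree. Those algorithms multiply
matrices only on the high-degree vertices. We also multiply matrices inside the
neighborhoods of selected low-degree vertices, chosen by the usual greedy hitting set
algorithm.

\begin{proof}
Let $\mu=n+m+M$. Fix $\gamma$ with $\omega<\gamma\le\min\{3,\omega+\eps\}$, so that two
$k\times k$ zero-one matrices can be multiplied over the integers in $O(k^\gamma)$
time. Put
\[
\tau=\lceil\mu^{(\gamma-1)/4}\rceil,\qquad J=\lceil\log_2\sqrt\mu\,\rceil.
\]
The \emph{level} of a vertex $x$ is $\min\{J,\lfloor\log_2|N[x]|\rfloor\}$. Let $V_j$
be the set of vertices of level $j$. Since $\sum_x|N[x]|\le2\mu$, we have
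$|V_j|\le2\mu/2^j$. We answer single adjacency queries by binary search.

\emph{Direct tests.}
The \emph{level} of a set $S$ is the least $j$ with $|S\cap V_j|\ge\tau$, or $J+1$ if
there is no such $j$. At most $(J+1)\tau$ members of $S$ have a lower level than $S$.
Test each of them against all other members, and reject $S$ if a pair is nonadjacent.
Over all sets, this takes $\tO(\mu\tau)$ time. It settles the sets of level $J+1$. A
surviving set $S$ of level $j\le J$ is a clique if and only if
$S'=S\cap(V_j\cup\dots\cup V_J)$ is a clique. There are at most $\mu/\tau$ such sets.

\emph{Grouping.}
Fix a level $j\le J$ that has surviving sets, so $|V_j|\ge\tau$. Let
$k=2^{j+1}\le4\sqrt\mu$. We divide these sets into $\tO(\mu/(\tau k))$ groups. Each
group has a \emph{universe} of at most $k$ vertices, containing $S'$ for every set $S$
of the group that is not rejected.

If $j=J$, we use one group with universe $V_J$. Here $|V_J|\le2\mu/2^J\le k$, and the
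bound on the number of groups holds because $\tau k=O(\mu)$.

If $j<J$, we repeatedly choose a vertex $u\in V_j$ lying in the most ungrouped sets of
level $j$, and we make those sets a group with universe $N[u]$. This universe has fewer
than $k$ vertices. We reject each set of the group that is not contained in $N[u]$,
since it contains $u$ and a non-neighbor of $u$. Every ungrouped set has at least
$\tau$ members in $V_j$. By averaging, each new group takes at least a $\tau/|V_j|$
fraction of the ungrouped sets. The number of groups is therefore
$O((|V_j|/\tau)\log\mu)=\tO(\mu/(\tau k))$. With a heap of occurrence counts, the
grouping takes $\tO(\mu)$ time.

\emph{Matrix products.}
Divide each group into batches of $k$ sets, with at most one smaller batch. Level $j$
has $\tO(\mu/(\tau k))$ batches in total. For a batch with universe $U$, form the
matrix whose rows are the indicator vectors of the sets $S'$, and multiply it by the
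adjacency matrix of $G[U]$. The entry in row $S'$ and column $x$ is $|N(x)\cap S'|$.
Thus $S'$ is a clique exactly when this entry equals $|S'|-1$ for all $x\in S'$.

Building and multiplying the matrices takes $\tO(k^\gamma)$ time per batch. Level $j$
therefore costs $\tO(\mu k^{\gamma-1}/\tau)\le\tO(\mu^{(\gamma+1)/2}/\tau)$. There are
$O(\log\mu)$ levels, so the total running time is
\[
\tO\bigl(\mu\tau+\mu^{(\gamma+1)/2}/\tau\bigr)
=\tO\bigl(\mu^{(\gamma+3)/4}\bigr)
\le O\bigl((m+M)^{(\omega+3)/4+\eps}\bigr).\qedhere
\]
\end{proof}

\section{Listing All Atoms}\label{sec:all}
Algorithm~\ref{alg:all} puts the pieces together.

\begin{algorithm}[ht]
\caption{Computing an atom tree}\label{alg:all}
\begin{algorithmic}[1]
\State compute a tame order (Lemma~\ref{lem:order-fast} or~\ref{lem:order-linear})
\State compute its elimination tree and candidates (Lemma~\ref{lem:candidates})
\State identify the candidates that are cliques (Lemma~\ref{lem:test-fast}
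or~\ref{lem:test-linear})\label{line:verify}
\State return the atom tree and its adhesions (Lemma~\ref{lem:atoms})
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:fast} and~\ref{thm:linear}]
Every adhesion $S(v)$ that is a clique is a candidate, so line~\ref{line:verify}
supplies the input required by Lemma~\ref{lem:atoms}. The candidates have total size
$M\le m$, and the second and fourth lines take $O(m)$ time. With
Lemmas~\ref{lem:order-fast} and~\ref{lem:test-fast}, the other two lines take
$O(m^{(\omega+3)/4+\eps})$ time. With Lemmas~\ref{lem:order-linear}
and~\ref{lem:test-linear}, they take $O(wm)$ time, and $w$ appears only in the
analysis. To list the simplicial vertices, apply the same test to the sets $N(v)$,
whose total size is $2m$.
\end{proof}

There are fewer than $n$ candidates, so line~\ref{line:verify} can also be done with
one $n\times n$ matrix product. This recovers the bound of \cite{CD18} for dense
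graphs.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Suppose we can list simplicial vertices in $O(m^c)$ time. Compute a tame order and its
candidates in $O(m\log^2n)$ time. For each candidate, add a new vertex whose
neighborhood is that candidate. The resulting graph is connected and has at most $2m$
edges. A new vertex is simplicial exactly when its candidate is a clique. So one call
implements line~\ref{line:verify}.

Conversely, suppose we have an atom tree. We claim that $v$ is simplicial if and only
if it lies in exactly one atom and that atom is a clique. If $v$ lies in only one bag,
then this bag contains $N[v]$, which proves one direction. If $v$ is simplicial, then
$N(v)$ is a clique that separates $v$ from $V\sm N[v]$. Every prime set containing $v$
therefore lies in the clique $N[v]$, which is itself prime. This proves the claim.

It remains to count the edges inside each atom. Root the tree and assign each edge $xy$
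to the highest bag containing both ends. This is the deeper of the highest bag
containing $x$ and the highest bag containing $y$. The edges inside a bag are those
assigned to it, together with the $\binom{|K|}{2}$ edges of its adhesion $K$ with its
parent. So we can decide which atoms are cliques in time linear in the size of $G$ and
the atom tree.
\end{proof}

\begin{remark}\label{rem:hard}
The following is essentially the reduction of \cite{KS06a,CD18}. An $n$-vertex graph
$F$ is triangle-free exactly when every set $N_F(v)$ is a clique in the complement of
$F$. By the constructions above, this can be decided from atom trees of the components
of one graph on $2n$ vertices. Hence a combinatorial $O(w^{1-\eps}m)$ algorithm for
atom trees would detect triangles combinatorially in $O(n^{3-\eps})$ time. By
\cite{VW18}, it would also give a truly subcubic combinatorial algorithm for Boolean
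matrix multiplication.
\end{remark}

\section{Conclusion and Open Problems}\label{sec:conclusion}
Decomposition by clique separators takes $O(m^{1.343})$ time in general and linear time
when the clique number is bounded. Up to near-linear work, it is the same problem as
listing simplicial vertices. Two questions remain. First, can a tame order be found in
$O(m)$ time for every clique number? This would make both reductions in
Theorem~\ref{thm:equiv} linear. Second, what is the true exponent of the two problems?
We do not prove that $(\omega+3)/4$ is optimal. If triangle detection needs
$n^{\omega-o(1)}$ time, then Remark~\ref{rem:hard} gives a lower bound of only
$m^{\omega/2-o(1)}$.

\appendix
\section{Proof of Lemma~\ref{lem:atoms}}\label{app:atoms}
Contract every edge of $T$ whose adhesion is not a clique, taking unions of bags. We
obtain a tree decomposition $T'$ in which all adhesions are cliques. Each node of $T'$
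comes from a connected piece $P_r$ of $T$ with top vertex $r$. Since
$S(v)\subseteq B(p(v))$ for all non-root $v$, its bag is $Z_r=P_r\cup S(r)$. The set
$S(r)$ is empty or given in the input, so all these bags can be written down in linear
time.

\paragraph{Every Bag Is Prime.}
Fix a clique $K$. Each bag $B(v)$ with $v\in P_r$ meets at most one component of
$G\sm K$, by tameness. Two adjacent such bags share a vertex outside $K$, because their
adhesion is not a clique. Hence $Z_r$ meets at most one component of $G\sm K$.

Take $x,y\in Z_r\sm K$ and a shortest path between them in $G\sm K$. Suppose it has a
maximal subpath outside $Z_r$. This subpath lies beyond a single edge of $T'$ at $Z_r$.
The vertices just before and after it belong to the adhesion of that edge, so they are
adjacent. This contradicts the choice of a shortest path. Thus the path stays in
$Z_r\sm K$, and $Z_r$ is prime.

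\paragraph{Every Prime Set Lies in a Bag.}
Let $A$ be prime. For each edge of $T'$, with adhesion $S$, the graph $G[A\sm S]$ has
at most one component. So $A$ is contained in one side of the edge, and we direct the
edge toward such a side. Some node has no outgoing edge. Its bag contains $A$, since a
vertex outside this bag occurs only beyond one of its edges. We conclude that the atoms
are exactly the maximal bags of $T'$.

\paragraph{Removing Redundant Bags.}
If $Z_r$ is contained in the bag of another node, then it is contained in the next bag
on the path to that node. The parent bag does not contain $r$. So this happens exactly
when some child $Z_c$ contains $Z_r$, or equivalently when $|S(c)|=|Z_r|$. For each
such $r$, choose one such child and contract the edge to it. The chosen edges form
disjoint downward paths. Along each path the bags increase, and the last bag is
contained in no other bag. We keep this last bag. The result is an atom tree. It is
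found in linear time, and the adhesions of the remaining edges are unchanged.

\paragraph{The Adhesions.}
Let $K$ be the adhesion between adjacent atoms $A$ and $A'$. The sets $A\sm K$ and
$A'\sm K$ are nonempty and connected, and they lie in different components of $G\sm K$.
Every $k\in K$ has a neighbor in $A\sm K$, since otherwise the clique $K\sm\{k\}$ would
disconnect $G[A]$. The same holds for $A'$. Thus both components have neighborhood $K$,
and $K$ is a clique minimal separator.

Conversely, let $K$ be a clique, and let $C\ne C'$ be components of $G\sm K$ with
$N(C)=N(C')=K$. No atom meets two components of $G\sm K$. Take a shortest path in the
atom tree from a bag meeting $C$ to a bag meeting $C'$, and let $S$ be the adhesion of
its first edge. The first bag lies in $C\cup K$ and the second avoids $C$, so
$S\subseteq K$. The connected sets $C$ and $C'$ avoid $S$ and lie on opposite sides of
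this edge. Every vertex of $K$ has a neighbor in both, so $K\subseteq S$. Hence $K=S$.
\qed

\end{document}
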